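\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\EEE}{\mathscr{E}}
\newcommand{\FFF}{\mathscr{F}}
\newcommand{\GGG}{\mathscr{G}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\title{A short proof of the degree bound for $\QQ$-Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

By a \emph{$\QQ$-Fano threefold} we mean a complex projective threefold $X$ of Picard number one whose singularities are terminal and $\QQ$-factorial and whose anticanonical divisor is ample. These are the three-dimensional Mori fibre spaces over a point. Kawamata \cite{Ka92} showed that their \emph{degree} $-K_X^3$ is bounded, and Prokhorov found the best bound in the non-Gorenstein case. This note gives a short proof of Prokhorov's result.

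\begin{theorem}[\cite{Pr}]\label{main}
The degree of a non-Gorenstein $\QQ$-Fano threefold $X$ is at most $125/2$. It equals $125/2$ if and only if $X\simeq\PP(1,1,1,2)$.
\end{theorem}

In \cite{Pr} a computer search leaves thirteen numerical cases, and twelve of them are then excluded by Sarkisov links. That step also needs the degree bound for canonical Gorenstein Fano threefolds, Mukai's theorem on indecomposable ones, and the theory of $\QQ$-conic bundles. The proof below uses no computer, no minimal model program and no classification of Fano threefolds.

The plan is the following. In Section \ref{s3} we bound the degrees of subsheaves of the tangent bundle. In Section \ref{s4} we combine these bounds with Bogomolov's inequality to compare $-K_X^3$ with $-K_X\cdot c_2(X)$. A few lines of arithmetic in Section \ref{s5} leave two numerical cases. In Section \ref{s6} Riemann--Roch excludes one of them and shows that in the other $X$ is a variety of minimal degree.

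The closest earlier work is that of H.~Liu and J.~Liu on inequalities of Kawamata--Miyaoka type \cite{LL1}, \cite{LL2}, \cite{Liu}. Proposition \ref{ineq} is the three-dimensional case of \cite[Theorem 4.3]{Liu}, and the method of Section \ref{s4} is the one used there; see also \cite{Kh}. It replaces the tangent bundle by its canonical extension, a device which goes back to Tian \cite{Ti} and is applied to smooth Fano varieties of index one in \cite{Wu}, \cite{BZ}. The statements of Section \ref{s3} follow from \cite[Propositions 3.6 and 3.8]{LL1}. The proofs given there rest on Ou's generic nefness theorem, rational connectedness of singular Fano varieties, the extension theorem for reflexive forms, the Campana--P\u{a}un algebraicity criterion, and Druel's theorem on log leaves of Fano foliations.

Our contribution has two parts. The first is to dispense with those five theorems. In particular, foliation theory is replaced by a derivation of negative weight, an idea taken from Wahl \cite{Wa}. The second is the deduction of Theorem \ref{main} from Proposition \ref{ineq} by hand, which we have not seen in the literature. None of the papers just discussed is used in the proof. Apart from textbook material, we rely only on the classical results stated in Section \ref{s2}.

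\section{Preliminaries}\label{s2}

\subsection{Notation}
Everywhere $X$ is a $\QQ$-Fano threefold and $U$ is its smooth locus. The set $X\setminus U$ is finite, so a general very ample divisor on $X$ is a smooth projective surface contained in $U$. Let $L$ be an ample Weil divisor generating $\Cl X$ modulo numerical equivalence, and define the positive integer $q$ by
\[
-K_X\equiv qL .
\]
Torsion in $\Cl X$ is allowed. A coherent sheaf $\FFF$ on $U$ or on $X$ has a class $c_1(\FFF)\in\Cl U=\Cl X$, and we define $\deg\FFF\in\ZZ$ by $c_1(\FFF)\equiv(\deg\FFF)L$. Thus $\deg T_U=q$. The \emph{slope} of a non-zero torsion free sheaf is $\deg\FFF/\rk\FFF$. Intersection numbers with $c_2(X)$ are computed on a resolution. For a smooth projective surface $S\subset U$ we have $c_2(X)\cdot S=c_2(T_U|_S)$.

\subsection{Vanishing}
For any Weil divisor $D$ on $X$ the sheaf $\OOO_X(D)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}. The Kawamata--Viehweg theorem \cite[Theorem 1-2-5]{KMM} and Serre duality give
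\begin{align}
H^i(X,\OOO_X(D))&=0\quad\text{for $i>0$, if $D-K_X$ is ample},\label{van1}\\
H^i(X,\OOO_X(-D))&=0\quad\text{for $i<3$, if $D$ is ample}.\label{van2}
\end{align}
The sheaf $\OOO_X(-D)$ has depth $3$ at the points of $X\setminus U$, so removing these points does not change its $H^1$. Hence
\begin{equation}\label{van3}
H^1(U,\OOO_U(-D))=0\quad\text{if $D$ is ample}.
\end{equation}

\subsection{Riemann--Roch}
Let $\B=(r_P)$ be the collection of indices $r_P\ge2$ of the points in the basket of $X$ \cite{Re}. Their least common multiple $r$ is the Gorenstein index of $X$. By \cite[\S10]{Re},
\begin{equation}\label{c2}
-K_X\cdot c_2(X)=24-\sigma,\qquad\text{where}\quad
\sigma:=\sum_{P\in\B}\Bigl(r_P-\frac1{r_P}\Bigr).
\end{equation}
For a Cartier divisor $H$ the Riemann--Roch formula has no local terms:
\begin{equation}\label{RR}
\chi(\OOO_X(H))=1+\frac1{12}H\cdot(H-K_X)\cdot(2H-K_X)+\frac1{12}H\cdot c_2(X).
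\end{equation}
By \cite[Corollary 5.2]{Ka88}, $rD$ is Cartier for every Weil divisor $D$ on $X$. Write $rL\sim S_1-S_2$ with smooth very ample surfaces $S_i\subset U$. Then
\begin{equation}\label{int}
rL^3=(L|_{S_1})^2-(L|_{S_2})^2\in\ZZ .
\end{equation}

\subsection{Semistable sheaves}
Let $\GGG$ be a slope semistable torsion free sheaf on $X$ of rank $n$ and slope $\mu$. Let $S\in|mL|$ be general, with $m$ large and divisible. Then $\GGG|_S$ is semistable by Flenner's theorem \cite[Theorem 7.1.1]{HL}. Bogomolov's inequality \cite[Theorem 3.4.1]{HL} for this restriction reads
\begin{equation}\label{bog}
c_1(\GGG|_S)^2-2c_2(\GGG|_S)\le\frac1n\,c_1(\GGG|_S)^2=n\mu^2\,L^2\cdot S .
\end{equation}

\subsection{Rational curves}\label{free}
Let $Y$ be a smooth complex projective variety, and let $f\colon\PP^1\to Y$ be a non-constant morphism whose image contains a very general point of $Y$. Then $f^*T_Y$ is nef \cite[Theorem II.3.11]{Ko}. Since it contains $T_{\PP^1}$, we have $\deg f^*(-K_Y)\ge2$.

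\subsection{Varieties of minimal degree}\label{mindeg}
Let $H$ be an ample Cartier divisor on $X$ with $h^0(\OOO_X(H))=H^3+3$. By Fujita's theorem \cite[Chapter I, \S\S4--5]{Fu}, $H$ is very ample. By the theorem of del Pezzo and Bertini \cite[Theorem 1]{EH}, the image of $X$ is $\PP^3$, a quadric, a rational normal scroll (possibly a cone), or the cone $\PP(1,1,1,2)\subset\PP^6$ over the Veronese surface.

\subsection{The Atiyah extension}\label{atiyah}
For a line bundle $\MMM$ on $U$, consider the principal $\CC^*$-bundle
\[
\pi\colon V=\Spec_U\bigoplus_{m\in\ZZ}\MMM^{m}\longrightarrow U .
\]
Sections of $\MMM^m$ are the functions of weight $m$ on $V$. The invariant vector fields on $V$ form a vector bundle $\EEE_\MMM$ of rank $4$ on $U$, and $d\pi$ gives an exact sequence
\begin{equation}\label{at}
0\longrightarrow\OOO_U\longrightarrow\EEE_\MMM\longrightarrow T_U\longrightarrow0 .
\end{equation}
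A splitting of \eqref{at} is a holomorphic connection on $\MMM$, and a line bundle with such a connection has degree zero on every smooth complete curve \cite{At}. So \eqref{at} does not split for $\MMM=\OOO_U(L)$.

\section{Two estimates for subsheaves of the tangent bundle}\label{s3}

The first estimate is proved by restricting forms to a surface, as is customary in the smooth case (cf.\ \cite{PW}).

\begin{lemma}\label{rank2}
If $\FFF\subset T_U$ has rank $2$, then $\deg\FFF\le q-1$.
\end{lemma}

\begin{proof}
Suppose that $\deg\FFF\ge q$. Then $D:=c_1(\FFF)+K_X$ is ample or numerically trivial. The map $\det\FFF\to\wedge^2T_U=\Omega^1_U(-K_X)$ is a non-zero section $\omega$ of $\Omega^1_U(-D)$. Choose a point $x$ with $\omega(x)\ne0$ and a general very ample surface $S$ through $x$. Then $S$ is smooth, lies in $U$, and $\omega(x)$ does not vanish on $T_xS$. Hence $H^0(S,\Omega_S^1(-D))\neq0$.

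If $D$ is ample, this contradicts the Kodaira--Akizuki--Nakano theorem. If $D\equiv0$, then $\OOO_S(D)$ is unitary flat, and Hodge symmetry gives $H^1(S,\OOO_S(D))\ne0$. But the outer terms of the exact sequence
\[
H^1(X,\OOO_X(D))\longrightarrow H^1(S,\OOO_S(D))\longrightarrow H^2(X,\OOO_X(D-S))
\]
vanish by \eqref{van1} and \eqref{van2}.
\end{proof}

In the next proof the vector field $\partial$ is constructed as in \cite{Wa}, and discrepancies are used at the end as in \cite[Proposition 3.8]{LL1}.

\begin{lemma}\label{rank1}
If $\MMM\subset T_U$ has rank $1$, then $\deg\MMM\le(q-1)/2$.
\end{lemma}

\begin{proof}
We may assume that $\MMM$ is saturated and has positive degree. Then $\MMM=\OOO_U(D)$ with $D$ ample, and $\MMM$ is a subbundle of $T_U$ over an open set $W\subset U$ whose complement in $X$ has codimension at least $2$.

We use the notation of \ref{atiyah}. By \eqref{van3} we have $H^1(U,\MMM^{-1})=0$, so the inclusion $\MMM\to T_U$ lifts to a map $\lambda\colon\MMM\to\EEE_\MMM$. A local generator $e$ of $\MMM$ is an invertible function of weight $1$ on an open subset of $V$. The vector field
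\[
\partial:=e^{-1}\lambda(e)
\]
does not depend on $e$, so it is defined on all of $V$. It lowers weights by one. There are no non-zero global functions of weight $-1$, because $D$ is ample. Therefore
\begin{equation}\label{nilp}
\partial^{m+1}s=0\qquad\text{for all } s\in H^0(X,\OOO_X(mD)),\quad m\ge0 .
\end{equation}

Take $m$ such that $mD$ is a very ample Cartier divisor, and embed $X$ in $\PP^N$ by a basis $s_0,\dots,s_N$ of its sections. Let $x\in W$ be a very general point, and let $\gamma(t)$ be a local holomorphic integral curve of $\partial$ with $\pi(\gamma(0))=x$. The arc
\[
\pi(\gamma(t))=\bigl(s_0(\gamma(t)):\dots:s_N(\gamma(t))\bigr)
\]
is non-constant and tangent to $\MMM$, since $d\pi(\partial)$ spans $\MMM$ over $W$. By \eqref{nilp} each $s_j(\gamma(t))$ is a polynomial in $t$ of degree at most $m$. So the arc extends to a morphism $f\colon\PP^1\to X$ with
\[
f(0)=x,\qquad \deg f^*D\le1 .
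\]
The image of $f$ is not contained in $W$. Otherwise $df$ would be a non-zero map from $T_{\PP^1}$ to the subbundle $f^*\MMM\subset f^*T_U$, forcing $\deg f^*D\ge2$.

Let $g\colon Y\to X$ be a projective resolution, chosen independently of $x$, which is an isomorphism over $W$ and for which $g^{-1}(X\setminus W)$ is a union of prime divisors $E_i$. All the $E_i$ are exceptional and $X$ is terminal, so $K_Y=g^*K_X+\sum a_iE_i$ with all $a_i>0$. The image of the lift $\tilde f\colon\PP^1\to Y$ meets $\bigcup E_i$ and is not contained in it. By \ref{free},
\[
\deg f^*(-K_X)>\deg\tilde f^*(-K_Y)\ge2\ge2\deg f^*D .
\]
Hence $q>2\deg\MMM$, and both sides are integers.
\end{proof}

\section{An inequality between Chern numbers}\label{s4}

Let $\EEE$ be the bundle \eqref{at} attached to $\OOO_U(L)$. It has rank $4$ and the same Chern classes as $T_U$.

\begin{lemma}\label{sub}
Let $\FFF\subset\EEE$ be a subsheaf with $1\le\rk\FFF\le3$. Then $\deg\FFF\le q-1$. If $\rk\FFF=1$, then $\deg\FFF\le(q-1)/2$.
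\end{lemma}

\begin{proof}
Let $\FFF'$ be the image of $\FFF$ in $T_U$. The kernel of $\FFF\to\FFF'$ lies in $\OOO_U$, so $\deg\FFF\le\deg\FFF'$. If $\rk\FFF'\le2$, we conclude by Lemmas \ref{rank2} and \ref{rank1}. If $\rk\FFF'=3$, then $\FFF\to T_U$ is injective, and $\deg\FFF<q$ unless this map is an isomorphism in codimension one. In the latter case its inverse extends to a splitting $T_U\to\EEE$ of \eqref{at}, which is impossible.
\end{proof}

\begin{proposition}[{\cite[Theorem 4.3]{Liu}}]\label{ineq}
If $q=1$, then $-K_X^3\le\frac83(24-\sigma)$. If $q\ge2$, then
\begin{equation}\label{key}
q(q^2+2q-2)\,L^3\le4(24-\sigma).
\end{equation}
\end{proposition}

\begin{proof}
Extend $\EEE$ to a reflexive sheaf on $X$. Let $\GGG_1,\dots,\GGG_l$ be its Harder--Narasimhan factors, with ranks $n_i$ and slopes $\mu_1>\dots>\mu_l$. Thus $\sum n_i=4$ and $\sum n_i\mu_i=q$. Restrict the filtration to a general $S\in|mL|$, with $m$ large and divisible. The expression $c_1^2-2c_2$ is additive in exact sequences, so summing \eqref{bog} over the $\GGG_i$ gives
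\begin{equation}\label{sum}
2\,c_2(X)\cdot L\ge\Bigl(q^2-\sum n_i\mu_i^2\Bigr)L^3 .
\end{equation}
If $q=1$, then $\EEE$ is stable by Lemma \ref{sub}. So $\sum n_i\mu_i^2=1/4$, and the assertion follows from \eqref{sum} and \eqref{c2}.

Let $q\ge2$. We claim that
\[
\frac12\le\mu_i\le\frac{q-1}2\qquad\text{for all } i .
\]
If $l=1$, this holds because $\mu_1=q/4$. If $l>1$, Lemma \ref{sub} gives $\mu_1\le(q-1)/2$. Applied to the kernel of $\EEE\to\GGG_l$, it gives $\deg\GGG_l\ge1$, and $\deg\GGG_l\ge(q+1)/2\ge3/2$ when $n_l=3$. So $\mu_l\ge1/2$, and the claim holds.

It follows that $\sum n_i\bigl(\mu_i-\frac12\bigr)\bigl(\frac{q-1}2-\mu_i\bigr)\ge0$, that is,
\[
\sum n_i\mu_i^2\le\frac{q^2}2-q+1 .
\]
Substitute this in \eqref{sum}, multiply by $2q$ and use \eqref{c2}.
\end{proof}

\section{Case $-K_X^3\ge125/2$}\label{s5}

\begin{proposition}\label{cases}
Let $X$ be a non-Gorenstein $\QQ$-Fano threefold with $-K_X^3\ge125/2$. Then $r=2$, $\,3/2\le\sigma\le27/8$, and one of the following holds:
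\begin{enumerate}
\item[(i)] $q=4$, $L^3=1$;
\item[(ii)] $q=5$, $L^3=1/2$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{basket}
If $\sigma<67/8$, then $r\le15$. If $\sigma<6$, then $r\le6$. If $\sigma<24/5$, then $r$ divides $12$. If $\sigma<15/4$, then $r\le3$.
\end{lemma}

\begin{proof}
The indices $2,3,\dots,8$ contribute to $\sigma$ the amounts
\[
\tfrac32,\quad\tfrac83,\quad\tfrac{15}4,\quad\tfrac{24}5,\quad\tfrac{35}6,\quad\tfrac{48}7,\quad\tfrac{63}8,
\]
and a larger index contributes more than $67/8$. So for $0<\sigma<67/8$ the set of distinct indices in $\B$ is one of
\[
\{k\}\ (k\le8),\qquad\{2,k\}\ (3\le k\le7),\qquad\{3,4\},\qquad\{3,5\},\qquad\{2,3,4\}.
\]
For $\sigma<6$ only $\{k\}$ with $k\le6$, $\{2,3\}$ and $\{2,4\}$ remain. All four assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cases}]
The basket is not empty, so $\sigma\ge3/2$. If $q=1$, Proposition \ref{ineq} gives $-K_X^3\le60$. Hence $q\ge2$. Inserting $q^3L^3\ge125/2$ in \eqref{key}, we get
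\begin{equation}\label{A}
\sigma\le b(q):=\frac{67}8-\frac{125(q-1)}{4q^2}.
\end{equation}
Inserting $\sigma\ge3/2$ instead and using \eqref{int}, we get
\begin{equation}\label{B}
q(q^2+2q-2)\le\frac{90}{L^3}\le90r .
\end{equation}
The function $b(q)$ increases for $q\ge2$, and $b(3)=103/72<3/2$. So $q\ge4$.

Now we apply \eqref{A}, Lemma \ref{basket} and \eqref{B} in turn. Since $\sigma<67/8$, we have $r\le15$, and so $q\le10$. Then $\sigma\le b(10)=89/16<6$, so $r\le6$ and $q\le7$. Then $\sigma\le b(7)=1783/392<24/5$, so $r$ divides $12$. Thus $12L^3$ is an integer, and
\[
\frac{750}{q^3}\le12L^3\le\frac{1080}{q(q^2+2q-2)} .
\]
Rounded outwards, these intervals are
\[
\begin{array}{|c||c|c|c|c|}
\hline
q&4&5&6&7\\
\hline
12L^3&[11.7,\ 12.3]&[6,\ 6.6]&[3.4,\ 3.92]&[2.1,\ 2.6]\\
\hline
\end{array}
\]
This leaves (i) and (ii). In case (i), $\sigma\le b(4)=161/64<8/3$, so $r=2$. In case (ii), $\sigma\le b(5)=27/8<15/4$, so $r\le3$, and $r$ is even by \eqref{int}.
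\end{proof}

\section{Proof of the main theorem}\label{s6}

The space $\PP(1,1,1,2)$ has $-K=\OOO(5)$ and degree $125/2$. Conversely, let $X$ be a non-Gorenstein $\QQ$-Fano threefold with $-K_X^3\ge125/2$. We must show that $X\simeq\PP(1,1,1,2)$. By Proposition \ref{cases} the divisor $H:=2L$ is Cartier, and $3/2\le\sigma\le27/8$. From \eqref{van1}, \eqref{c2} and \eqref{RR} we obtain
\[
h^0(\OOO_X(H))=1+\frac{(q+2)(q+4)}6\,L^3+\frac{24-\sigma}{6q}.
\]

\subsection{Case $q=4$, $L^3=1$}
Here $h^0(\OOO_X(H))=10-\sigma/24$. This is not an integer, so the case does not occur.

\subsection{Case $q=5$, $L^3=1/2$}
Here $H^3=4$ and
\[
h^0(\OOO_X(H))=7-\frac{\sigma-3/2}{30}.
\]
This number is an integer, so it equals $7=H^3+3$. By \ref{mindeg}, $H$ embeds $X$ in $\PP^6$ either as a rational normal scroll or as the cone over the Veronese surface. A three-dimensional scroll contains a plane, and a general line $\ell$ in this plane avoids the finite set $X\setminus U$. Then $L\cdot\ell$ is an integer, whereas $2L\cdot\ell=H\cdot\ell=1$. Hence $X$ is the cone over the Veronese surface, that is, $X\simeq\PP(1,1,1,2)$. This proves Theorem \ref{main}. \qed

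\end{document}
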